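\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tPM}{\tau_{\mathtt{PM}}}

\title[Perfect Matchings in the Semi-random Process]{Short Proofs for Perfect Matchings in the Semi-random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every round of the semi-random graph process, a player receives a uniformly random one of $n$ vertices and joins it to a vertex of her choice. Gao, MacRury and Pra\l{}at proved that the optimal number of rounds for building a perfect matching is asymptotically between $0.93261n$ and $1.20524n$. Their upper bound rests on a computer solution of $1100$ successive systems of differential equations.

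We give short proofs of the slightly stronger bounds $0.933n$ and $1.2n$. For the upper bound, we stop their algorithm after two phases and observe that the rest of the game simulates a smaller copy of the whole game. For the lower bound, we construct a large independent set by reading the rounds backwards. The only numerical work is the evaluation of a few explicit sums of exponentials.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random process} is a game for one player, which begins with the empty graph $G_0$ on $[n]=\{1,\ldots,n\}$. In round $t\ge1$ she is shown a vertex $u_t$, called a \textbf{square}, which is uniform on $[n]$ and independent of the past. She answers with a vertex $v_t$, called a \textbf{circle}, and the multigraph becomes $G_t=G_{t-1}+u_tv_t$. We write $H_t=(u_1,v_1,\ldots,u_t,v_t)$ for the \textbf{history}. A \textbf{strategy} specifies the distribution of $v_t$ given $H_{t-1}$ and $u_t$.

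Her aim is a \textbf{perfect matching}, by which we mean a matching with $\lfloor n/2\rfloor$ edges. Loops are useless for this purpose, so as in~\cite{GMP} we take $v_t\neq u_t$. Let $\tPM(q,n)$ be the least $t$ for which some strategy gives $G_t$ a perfect matching with probability at least $q$, and put
\[
\tPM=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{\tPM(q,n)}{n}.
\]
An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\subsection{Main Results}

Gao, MacRury and Pra\l{}at~\cite[Theorems 1.1 and 1.3]{GMP} proved that
\begin{equation}\label{eq:GMP}
0.93261\le\alpha\le\tPM\le\beta+10^{-5}\le1.20524.
\end{equation}
Here $\beta\approx1.2052$ is computed from differential equations, and $\alpha=\inf\{c\ge0:g(c)\ge1/2\}$, where
\[
g(c)=1+\frac{1-2c}{2}e^{-c}-(c+1)e^{-2c}-\frac12e^{-3c}.
\]
We give a simpler proof of each side of~\eqref{eq:GMP}, in both cases with a slightly better constant.

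\begin{theorem}\label{thm:upper}
$\tPM\le1.2$.
\end{theorem}

The strategy of~\cite{GMP} runs one algorithm for $1100$ phases, switches to a randomized algorithm until $10^{-14}n$ vertices are left, and finishes with a clean-up algorithm. We keep its first two phases, whose equations we solve explicitly. Everything after them is replaced by a recursive call to the game itself.

For the lower bound, let $\gamma$ be the point at which the decreasing function
\[
h(c)=\frac{2+\sqrt2}{4}\,e^{-(2-\sqrt2)c}+\frac{2-\sqrt2}{4}\,e^{-(2+\sqrt2)c}
\]
equals $1/2$. Since $h(0.933)=0.5002\ldots$ and $g(0.933)=0.5001\ldots$, we have $\gamma>0.933\ge\alpha$.

\begin{theorem}\label{thm:lower}
$\tPM\ge\gamma>0.933$.
\end{theorem}

The lower bound of~\cite{GMP} is proved by passing to approximate matchings and to strategies with few circles on each vertex, and then applying the differential equation method to five random variables. Our proof is one induction followed by Markov's inequality. It applies to every strategy directly and needs no concentration.

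\subsection{Previous Results}

The process was proposed by Michaeli and first studied by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}, who obtained $\ln2\le\tPM\le1+2/e$. Later work treats Hamilton cycles~\cite{FGMPS}, sharp thresholds~\cite{MS} and independent sets~\cite{GKP}. The randomized algorithm of~\cite{GMP} is easier to analyse than the full strategy, but on its own it gives only $1.27696$. Pra\l{}at and Singh~\cite{PrS} adapted it to a process with several squares per round. Parczyk and Schinzel~\cite{PaS} extended the augmentation approach to triangle factors, and their paper of November 2026 lists~\eqref{eq:GMP} as the best known bounds.

Several of our ingredients are borrowed. The algorithm of Subsection~\ref{sec:first} and its differential equations come from~\cite{GMP}, in different notation. So does the idea of joining a matching edge to a random unsaturated vertex, which we use in Subsection~\ref{sec:second}. Our lower bound iterates the observation behind the ``redundant'' vertices of~\cite{GMP}, namely that the player cannot stop later squares from landing on her circles. Finally, tossing an extra coin to lower a probability to a prescribed value is known in online matching as attenuation; see, for example,~\cite{BSSX}. No result of~\cite{GMP} is assumed below.

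\section{Upper Bound}

\subsection{Warming-up}\label{sec:warm}

Suppose that the player keeps a matching $M$ and, whenever a square lands on an unsaturated vertex, matches it to another unsaturated vertex. Until $M$ is perfect, each round enlarges it with probability at least $1/n$. So from any position, this \textbf{greedy strategy} finishes in at most $n^2$ rounds in expectation. It will be our fallback after unlikely events.

To go faster, she prepares augmenting paths. Each edge of $M$ is declared either \textbf{free} or a \textbf{leg} of exactly one unsaturated vertex. A leg of $y$ is an edge $xx'\in M$ with a designated end $x$ that is adjacent to $y$. The \textbf{ports} of $y$ are $y$ itself and the far ends $x'$ of its legs. Joining a port of $y$ to another unsaturated vertex $v$ creates an augmenting path, either $yv$ or $yxx'v$.

Thus a square on a port of $y$ is as good as a square on $y$. If all unsaturated vertices have equally many ports, the player can therefore start a new semi-random game on these vertices. Our first stage gives each of them three ports, and our second stage plays the new game.

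The first stage uses the following special case of the differential equation method~\cite{Wormald,Warnke}.

\begin{lemma}\label{lem:DE}
Fix an affine map $F:\mathbb R^2\to\mathbb R^2$ and a solution $z$ of $z'=F(z)$. Let $(Z_t)$ be a process in $\mathbb R^2$ adapted to a filtration $(\mathcal F_t)$, with $Z_0=nz(0)+o(n)$, and let $\sigma$ be a stopping time. Suppose that, uniformly for $t<\sigma$,
\[
|Z_{t+1}-Z_t|=O(1)\qquad\text{and}\qquad\E[Z_{t+1}-Z_t\mid\mathcal F_t]=F(Z_t/n)+O(1/n).
\]
Then with probability $1-o(1/n)$ we have $Z_t=nz(t/n)+o(n)$ for all $t\le\min\{\sigma,n\}$.
\end{lemma}

\begin{proof}
By Azuma's inequality, with this probability $Z_t=Z_0+\sum_{i<t}F(Z_i/n)+O(n^{2/3})$ for all such $t$. The sequence $nz(t/n)$ satisfies the same relation. Subtract the two and apply the discrete Gr\"onwall inequality.
\end{proof}

\subsection{Building Three Ports}\label{sec:first}

Starting from $M=\emptyset$, the player uses the following rules, with ties broken arbitrarily.

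\begin{enumerate}[label=($A_{\arabic*}$)]
\item If $u_t$ is a port of $y$, let $v_t$ have the fewest ports among the unsaturated vertices other than $y$. Augment $M$ along the resulting path. The new edges of $M$ and the remaining legs of $y$ and $v_t$ become free.
\item If $u_t$ lies on a free edge, let $v_t$ be an unsaturated vertex with the fewest ports. The free edge becomes a leg of $v_t$.
\item Otherwise, choose $v_t$ arbitrarily and ignore the new edge.
\end{enumerate}

\begin{proposition}\label{prop:first}
With probability $1-o(1/n)$, within $0.896n$ rounds the player reaches a position in which every unsaturated vertex has exactly three ports, and the number $m$ of unsaturated vertices satisfies $n/14\le m\le2n/27$.
\end{proposition}

\begin{proof}
For $k=1,2$, \textbf{phase} $k$ begins when all unsaturated vertices have $k$ ports and ends when all have $k+1$. During the phase, each has $k$ or $k+1$ ports. Let $A$ and $B$ count these two kinds of vertices. They change only as follows.
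\[
\begin{array}{l|c|c}
\text{position of the square}&\text{number of positions}&\text{change in }(A,B)\\ \hline
\text{port of a vertex with $k$ ports}&kA&(-2,0)\\
\text{port of a vertex with $k+1$ ports}&(k+1)B&(-1,-1)\\
\text{end of a free edge}&n-(2k-1)A-(2k+1)B&(-1,+1)
\end{array}
\]
The one exception is the first row when $A=1$, which affects the expected change by $O(1/n)$. Count rounds from the start of the phase, and let $\sigma$ be the first time that $A=0$ or $M$ is perfect. Summing the rows, we see that Lemma~\ref{lem:DE} applies to $(A,B)$ with the system
\[
a_k'=-1-a_k+kb_k,\qquad b_k'=1-(2k-1)a_k-(3k+2)b_k.
\]
We check below that $a_k$ is strictly decreasing, with a zero $s_k<1$, and that $\mu_k:=b_k(s_k)>0$. Since $A\ge0$ always and $A\le1$ at time $\sigma$, it follows that $\sigma=s_kn+o(n)$ and that $B=\mu_kn+o(n)$ at that time. In particular $M$ is not yet perfect, so $\sigma$ is the end of the phase.

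Phase $1$ starts from $(a_1,b_1)=(1,0)$, and the solution is given by
\begin{align*}
a_1(s)&=-\frac23+\frac{5+3\sqrt3}{6}\,e^{-(3-\sqrt3)s}+\frac{5-3\sqrt3}{6}\,e^{-(3+\sqrt3)s},\\
\sqrt3\,a_1(s)+(3+2\sqrt3)\,b_1(s)&=1+(\sqrt3-1)\,e^{-(3+\sqrt3)s}.
\end{align*}
The first line shows that $a_1'<0$ for $s\ge0$, that $a_1(0.736)>0.0006$, and that $a_1(0.737)<-0.0001$. Hence $0.736<s_1<0.737$, and the second line gives $0.1581<\mu_1<0.1582$.

Phase $2$ starts from $(a_2,b_2)=(\mu_1,0)$, and the solution is given by
\begin{align*}
a_2(s)&=-\frac37+\frac{2(1+3\mu_1)}{5}\,e^{-2s}-\frac{7\mu_1-1}{35}\,e^{-7s},\\
7a_2(s)+14b_2(s)&=1+(7\mu_1-1)\,e^{-7s}.
\end{align*}
For $\mu_1$ in the above range, $a_2'<0$ for $s\ge0$, while $a_2(0.158)>0.0003$ and $a_2(0.159)<-0.0003$. Hence $0.158<s_2<0.159$, and the second line gives
\[
0<14\mu_2-1=(7\mu_1-1)\,e^{-7s_2}<\frac19\cdot\frac13 .
\]
Thus $s_1+s_2<0.896$ and $1/14<\mu_2<2/27$, as required.
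\end{proof}

\subsection{Reducing to a Smaller Game}\label{sec:second}

Fix a position as in Proposition~\ref{prop:first}, and let $U$ be its set of $m$ unsaturated vertices. From now on, $M$, the legs and the ports do not change. Each vertex of $U$ occupies five vertices together with its legs, so the number of free edges is
\begin{equation}\label{eq:free}
\frac{n-5m}{2}\ge\frac{17}{4}\,m.
\end{equation}

Let $\cS$ be any strategy for the semi-random process on $U$, which we call the \textbf{small game}. To \textbf{offer} $y\in U$ means to present $y$ to $\cS$ as its next square, and to use its answer as the circle $v_t$ in the real game. In the following rules, only squares of the second stage are counted.

\begin{enumerate}[label=($B_{\arabic*}$)]
\item If $u_t$ is a port of $y$, offer $y$.
\item If $u_t$ is the first square on a free edge, choose $v_t\in U$ uniformly at random and call it the \textbf{label} of that edge. Nothing is shown to $\cS$.
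\item If $u_t$ is the first square on the other end of a labelled edge, offer its label.
\item Otherwise, choose $v_t$ arbitrarily and ignore the new edge.
\end{enumerate}

\begin{proposition}\label{prop:second}
The second stage has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The offered vertices are independent and uniform on $U$.
\item If the small game has a perfect matching, then so does the real game.
\item With probability $1-o(1/n)$, at least $1.2m$ offers are made in the first $\lfloor0.304n\rfloor$ rounds of the stage.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Condition on the set of rounds whose square is a port, and on the squares of all other rounds. This determines which rule is used in each round. The squares on ports remain independent and uniform among the $3m$ ports. The labels are uniform and independent of these squares and of each other, and each edge has its label offered at most once.

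(b) An edge $yv$ of the small game, with square $y$, corresponds to an $M$-augmenting path $yv$ or $yxx'v$ in the real graph. The middle edge $xx'$ is either a leg of $y$ or a free edge used for this offer alone. Disjoint edges of the small game therefore give vertex-disjoint paths, and we may augment along all of them.

(c) The offers correspond to the squares on ports and the free edges hit at both ends. In $\lfloor0.304n\rfloor$ rounds, a given edge is hit at both ends with probability $(1-e^{-0.304})^2+o(1)$, and $1-e^{-0.304}>0.262$. By~\eqref{eq:free}, for large $n$ the expected number of offers is at least
\[
\Big(3\cdot0.304+\frac{17}{4}\cdot0.262^2-o(1)\Big)m>1.203\,m.
\]
Changing one square changes the number of offers by at most $1$. As $m\ge n/14$, the bounded differences inequality completes the proof.
\end{proof}

\subsection{Proving Theorem~\ref{thm:upper}}

In a game on $n$ vertices, call round $t$ \textbf{late} if $t>1.2n$. Let $L(n)$ be the infimum, over all strategies, of the expected number of late rounds played until a perfect matching appears. The greedy strategy gives $L(n)\le n^2$. We will show that $L(n)=o(n)$. By Markov's inequality, the player can then \emph{a.a.s.}\ finish in $(1.2+o(1))n$ rounds, which proves the theorem.

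Play the two stages, using in the small game a strategy $\cS$ with at most $L(m)+1$ late rounds in expectation. If the event in Proposition~\ref{prop:first} or in Proposition~\ref{prop:second}(c) fails, which is known by round $1.2n$, switch to the greedy strategy. This case contributes $o(1/n)\cdot n^2=o(n)$ to the expected number of late rounds.

Now condition on a successful first stage. For late $t$, let $E_t$ be the event that the player has not switched and the small game is unfinished after round $t-1$. This event is determined by $H_{t-1}$. On $E_t$, round $t$ makes an offer with probability at least $3m/n$. Such an offer is a late round of the small game, because at least $1.2m$ offers precede it. By Proposition~\ref{prop:second}(a),
\[
\frac{3m}{n}\sum_{t>1.2n}\Pp[E_t]\le L(m)+1.
\]
By Proposition~\ref{prop:second}(b), the sum bounds the expected number of late rounds played without switching. Writing $\rho(n)=L(n)/n$, we conclude that
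\[
\rho(n)\le\frac13\,\max\big\{\rho(m):n/14\le m\le2n/27\big\}+o(1).
\]
Every $\rho(n)$ is finite, so induction on $n$ shows that $\rho$ is bounded. Taking upper limits then gives $\limsup\rho\le\frac13\limsup\rho$, and hence $\rho(n)\to0$. \qed

\section{Lower Bound}

\subsection{Warming-up}\label{sec:warm2}

Let $\nu(G)$ be the size of a largest matching in $G$. If $I$ is an independent set of $G_T$, then every edge has an end outside $I$, and so
\begin{equation}\label{eq:cover}
\nu(G_T)\le n-|I|.
\end{equation}
One independent set is obtained by deleting all the squares from $[n]$. It has about $e^{-T/n}n$ vertices, which gives the bound $\ln2$ of~\cite{BHKPSS}.

To obtain a larger set, go through the rounds from last to first, and spare $u_t$ in round $t$ if $v_t$ has already been deleted. We add a coin to this rule, so that the probability of surviving does not depend on the player's choices.

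\subsection{Constructing an Independent Set}

Fix $n\ge3$, a number of rounds $T$ and a strategy. Define nonnegative numbers $p_t$ and $d_t$ by $p_T=1$, $d_T=0$ and
\begin{equation}\label{eq:rec}
p_{t-1}=\Big(1-\frac1n\Big)p_t+\frac{d_t}{n},\qquad
d_{t-1}=\Big(1-\frac3n\Big)d_t+\frac{p_t}{n}.
\end{equation}

\begin{lemma}\label{lem:independent}
There is a random independent set $I_0$ of $G_T$ with $\E|I_0|=p_0n$.
\end{lemma}

\begin{proof}
We construct random sets $[n]=I_T\supseteq I_{T-1}\supseteq\cdots\supseteq I_0$ such that $I_{t-1}$ never contains both $u_t$ and $v_t$. This makes $I_0$ independent. The sets depend on the whole game and on auxiliary coins. We maintain that, for all distinct $x,y\in[n]$,
\begin{equation}\label{eq:invariant}
\Pp[x\in I_t\mid H_t]=p_t\qquad\text{and}\qquad\Pp[x\in I_t,\ y\notin I_t\mid H_t]\ge d_t.
\end{equation}
This is clear for $t=T$, and the case $t=0$ proves the lemma.

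Suppose that $I_t$ has been constructed. Since $H_t$ determines $u_t$ and $v_t$,
\[
\theta:=\Pp[u_t\in I_t,\ v_t\notin I_t\mid H_t]\ge d_t.
\]
Toss a fresh coin that shows heads with probability $d_t/\theta$, where $0/0=0$, and set
\[
I_{t-1}=\begin{cases}
I_t&\text{if $v_t\notin I_t$ and the coin shows heads,}\\
I_t\setminus\{u_t\}&\text{otherwise.}
\end{cases}
\]
Then $I_{t-1}$ misses $u_t$ or $v_t$. Given $H_t$, it contains $u_t$ with probability exactly $d_t$, and any other given vertex with probability $p_t$. Given $H_{t-1}$, the square $u_t$ is uniform, so
\[
\Pp[x\in I_{t-1}\mid H_{t-1}]=\Big(1-\frac1n\Big)p_t+\frac{d_t}{n}=p_{t-1}.
\]

Next consider $\Pp[x\in I_{t-1},\ y\notin I_{t-1}\mid H_t]$. If $u_t\notin\{x,y\}$, it is at least $d_t$ by~\eqref{eq:invariant}. If $u_t=y$, it is at least $\Pp[x\in I_{t-1}\mid H_t]-\Pp[y\in I_{t-1}\mid H_t]=p_t-d_t$. If $u_t=x$, it is at least $0$. Averaging gives
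\[
\Pp[x\in I_{t-1},\ y\notin I_{t-1}\mid H_{t-1}]\ge\Big(1-\frac2n\Big)d_t+\frac{p_t-d_t}{n}=d_{t-1}.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

Let $0<c<\gamma$ and $T=\lfloor cn\rfloor$. The linear recurrence~\eqref{eq:rec} has eigenvalues $1-(2\pm\sqrt2)/n$. Using $p_T=1$ and $p_{T-1}=1-1/n$, we get
\[
p_0=\frac{2+\sqrt2}{4}\Big(1-\frac{2-\sqrt2}{n}\Big)^T+\frac{2-\sqrt2}{4}\Big(1-\frac{2+\sqrt2}{n}\Big)^T=h(c)+o(1).
\]
By~\eqref{eq:cover} and Lemma~\ref{lem:independent}, every strategy satisfies $\E\,\nu(G_T)\le(1-p_0)n$. So Markov's inequality gives, uniformly over strategies,
\[
\Pp[G_T\text{ has a perfect matching}]\le2\big(1-h(c)\big)+o(1).
\]
Since $h(c)>1/2$, we have $\tPM(q,n)>T$ for every fixed $q$ close enough to $1$ and all large $n$. Hence $\tPM\ge c$, and we let $c\to\gamma$. \qed

\begin{remark}
The argument of~\cite{GMP} shows in addition that the player fails \emph{a.a.s.}\ when $c<\alpha$. This too extends to all $c<\gamma$. Put $V_T=\nu$ and $V_{t-1}(G)=\frac1n\sum_u\max_{v\ne u}V_t(G+uv)$. Then $V_0(G_0)$ is the value of $\E\,\nu(G_T)$ under the maximizing strategy, so it is at most $(1-p_0)n$. By induction, adding an edge to $G$ raises $V_t(G)$ by between $0$ and $1$. Under any strategy, $V_t(G_t)$ is therefore a supermartingale with increments in $[-1,1]$. By Azuma's inequality, $\Pp[\nu(G_T)\ge\lfloor n/2\rfloor]=e^{-\Omega(n)}$.
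\end{remark}

\section{Conclusion}

We have shown that $0.933<\tPM\le1.2$. We aimed for short proofs and did not optimize either constant, and the value of $\tPM$ remains open.

The backward construction suggests a next target. If different vertices survived independently, then the rule of Subsection~\ref{sec:warm2}, without coins, would lead to the equation $p'=-p^2$. It would then leave about $n/(1+c)$ vertices after $cn$ rounds. This is only a heuristic, because the player can create correlations, but it raises the question of whether $\tPM\ge1$. It would also be interesting to know whether a reduction to a smaller game can replace the clean-up stages used for Hamilton cycles and triangle factors.

\end{document}
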